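# An elementary proof of the relaxation oscillation in the spring–block model with Ruina friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen proved that the spring–block model with Ruina's friction law and small inertia has an attracting limit cycle, which converges on the Poincaré sphere to an explicit singular cycle. His proof uses sixteen blow-ups in an extended phase space. We give a short proof of the full theorem using only differential inequalities, continuous dependence and the contraction principle. It treats all parameter values at once, and it also gives the asymptotics of the period and a bound on the Floquet multipliers.

## 1. Introduction

We study the system

$$
\dot x=-e^{z}\big(x+(1+\alpha)z\big),\qquad \dot y=e^z-1,\qquad \epsilon\dot z=-e^{-z}\Big(y+\frac{x+z}{\xi}\Big), \tag{1}
$$

where $\alpha>\xi>0$ are fixed and $\epsilon>0$ is small. It describes a block with velocity $e^z$, pulled by a spring and subject to Ruina's friction law [8].

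### Previous results

Gu, Rice, Ruina and Tse [2] analysed the reduced problem $\epsilon=0$. The stick–slip cycle for $\epsilon>0$ was studied numerically and by formal asymptotics by Rice and Tse [7], Putelat, Willis and Dawes [6], and Pomeau and Le Berre [5]. Bossolini, Brøns and Kristiansen [1] identified a singular cycle $\Gamma_0$ and conjectured that it is the limit of attracting periodic orbits.

Kristiansen [3] proved this conjecture, and I know of no other proof. The difficulty is that the critical manifold loses hyperbolicity at infinity at an exponential rate. In [3] this is resolved by adding variables and performing sixteen blow-ups. The resulting cycle has twelve segments, which are followed using centre manifolds, invariant foliations and partial linearizations. The arXiv version gives the details for $\alpha<1$ and sketches the cases $\alpha>1$ and $\alpha=1$ in an appendix.

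### Statement

Put

$$
X=-x,\qquad Y=\xi y,\qquad \beta=1+\alpha,\qquad \mathbf x=(X,Y,z).
$$

The Poincaré compactification $\mathbf x\mapsto(\mathbf x,1)/\sqrt{1+|\mathbf x|^2}\in S^3$ adds to $\mathbb R^3$ one point for each ray. Our linear change of coordinates extends to a homeomorphism of the compactification, so it does not affect Hausdorff convergence.

The vertices of the singular cycle of [1, 3], numbered as there, are the rays through

$$
Q^1=(1,0,1),\quad Q^2=(\beta,0,1),\quad Q^4=(\beta,2\alpha,1),\quad Q^5=(\beta,2\alpha,1-\alpha),\quad Q^6=(1,1,0).
$$

Write $[Q,Q']$ for the arc at infinity formed by the rays through the segment from $Q$ to $Q'$. The reduced problem lives on the plane $z=X-Y$. Lemma 2 below shows that exactly one reduced orbit $W$ tends to $Q^6$ in backward time, and that it tends to $Q^1$ in forward time. This orbit is called $W^{cu}(Q^6)$ in [3]. The singular cycle is

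$$
\Gamma_0=W\cup[Q^1,Q^2]\cup[Q^2,Q^4]\cup[Q^4,Q^5]\cup[Q^5,Q^6].
$$

The four arcs are $\gamma^3,\gamma^4,\gamma^7,\gamma^9$ of [3]. The last is a single point when $\alpha=1$.

**Theorem.** *Let $\alpha>\xi>0$ and let $K\subset\mathbb R^3$ be compact. For all sufficiently small $\epsilon>0$, system (1) has a periodic orbit $\Gamma_\epsilon$ with the following properties.*

*(a) $\Gamma_\epsilon$ is a hyperbolic attracting limit cycle and is not contained in $K$.*

*(b) On the Poincaré sphere, $\Gamma_\epsilon\to\Gamma_0$ in Hausdorff distance as $\epsilon\to0$.*

*(c) The period of $\Gamma_\epsilon$ is $\frac\alpha\xi\log\frac1\epsilon+O(\log\log\frac1\epsilon)$. Its nontrivial Floquet multipliers have modulus at most $\epsilon^{m/2-o(1)}$, where $m=\min(2\alpha,1+\alpha)$.*

*(d) Each point of $W$ has a neighbourhood in $\mathbb R^3$, independent of $\epsilon$, that is attracted to $\Gamma_\epsilon$ for all small $\epsilon$. In particular, any family of periodic orbits satisfying (b) coincides with $\Gamma_\epsilon$ for small $\epsilon$.*

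Parts (a) and (b) are the main theorem of [3], and attraction statements such as (d) also follow from its method. **The new contributions are the proof and the estimates (c).** No result of [1] or [3] is used, and neither is any invariant manifold theory.

We take the slip of the block as the independent variable. The exponential term in the equation for $z$ then becomes the derivative of the kinetic energy, and a few barriers suffice to follow an orbit once around the cycle. Stability comes from one linear estimate along the whole revolution, so no local transition map has to be differentiated.

The division into physical phases goes back to the formal studies [5, 6, 7]. The integrating factor in Lemma 2 is adapted from the Lyapunov function of [1, 2]. Section 5 uses the second compound equation, as in Muldowney's stability criterion [4].

## 2. The equations in terms of slip

Let $L=\frac12\log\frac1{\epsilon\xi}$, which is assumed large. The letters $c,C$ denote positive constants independent of $L$, and $O(\cdot)$, $o(\cdot)$ refer to $L\to\infty$.

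Define the slip $s$ by $ds=e^z\,dt$ and write $'=d/ds$. This changes neither orbits nor return maps. Put

$$
k=\xi e^{-z},\qquad a=e^{2(L-z)},\qquad E=\frac1{2a},\qquad u=X-Y-z,\qquad \rho=\alpha z-Y+k-\xi .
$$

Here $E$ is the kinetic energy and $u$ is the net force. System (1) becomes

$$
X'=\beta z-X,\qquad Y'=\xi-k,\qquad z'=au. \tag{2}
$$

It follows that

$$
E'=u,\qquad (X+E)'=\alpha z-Y,\qquad u'=\rho-(1+a)u. \tag{3}
$$

Substituting $z=X-Y-u$ in the first two equations of (2) gives

$$
X'=\alpha X-\beta Y-\beta u,\qquad Y'=\xi\big(1-e^{Y-X+u}\big). \tag{4}
$$

The *reduced system* is (4) with $u=0$ and $z=X-Y$. Along its solutions, $z'=\rho$.

Let $\Lambda$ be the closed interval with endpoints $1$ and $2\alpha/\beta$. Choose $\lambda_\pm$ with $\alpha/\beta<\lambda_-<\min\Lambda$ and $\lambda_+>\max\Lambda$, and define the wedge

$$
V=\{X\ge X_0,\ \ \lambda_-X\le Y\le\lambda_+X\}.
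$$

**Lemma 1 (two barriers).**

*(i) Fix $c,C>0$ and let $L$ be large. In the region $|Y|,|z|\le CL$, $z\le(1-c)L$, the function $|u|$ is strictly decreasing whenever $|u|\ge1/L$.*

*(ii) Let $X_0$ be a sufficiently large constant. While $|u|\le1$, a solution of (4) satisfies $-CX\le X'\le-cX$ in $V$, and it can leave $V$ only through the edge $X=X_0$.*

*Proof.* (i) In this region $|\rho|/a\le O(Le^{-2cL})+\xi e^{-L}<1/L$. Apply the last equation of (3).

(ii) The bounds on $X'$ follow from (4) and $\beta\lambda_->\alpha$. On the ray $Y=\lambda X$ we have

$$
(Y-\lambda X)'=\xi-\xi e^{(\lambda-1)X+u}+\lambda(\beta\lambda-\alpha)X+\lambda\beta u .
$$

For large $X$ this is positive if $\lambda=\lambda_-<1$ and negative if $\lambda=\lambda_+>1$. ∎

We fix such a wedge $V$.

## 3. The reduced orbit $W$

**Lemma 2.** *Exactly one reduced orbit $W$ has a backward half-orbit in $V$. It is defined for all $s\in\mathbb R$, and $\rho>1$ along it. As $s\to-\infty$ it tends to $Q^6$, with $Y\sim\xi e^{-z}$. As $s\to+\infty$ it tends to $Q^1$, with $Y\to+\infty$.*

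Every reduced orbit that tends to $Q^6$ backward has a backward half-orbit in $V$. Hence $W$ is the only such orbit, and it does not depend on $V$.

*Proof.* *Existence.* By Lemma 1(ii), the reduced orbit from $(X,Y)=(j,j)$ stays in $V$ until it reaches the compact edge $X=X_0$. The time this takes tends to infinity with $j$. So any limit point of the exit points has its backward orbit in $V$.

*Properties.* Consider any reduced solution that stays in $V$ for $s\le0$. By Lemma 1(ii), it exists for all $s\le 0$ and satisfies $X\ge X_0e^{c|s|}$ there. Put $\gamma=\alpha-\xi>0$ and $g=\rho-1$. From $z'=\rho$ and $k'=-k\rho$ we get

$$
g'=(\alpha-k)g+\gamma,\qquad\text{equivalently}\qquad \big(ge^{-\gamma s-Y}\big)'=\gamma e^{-\gamma s-Y}. \tag{5}
$$

In $V$ we have $|g|e^{-Y}\le CXe^{-\lambda_-X}+\xi e^{-X}$. Thus $ge^{-\gamma s-Y}\to0$ as $s\to-\infty$, and

$$
g(s)=\gamma\int_{-\infty}^s\exp\Big(\int_\tau^s(\alpha-k)\Big)\,d\tau>0. \tag{6}
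$$

So $z'>1$ and $k$ is decreasing. The equations $X'=\alpha X-\beta Y$ and $Y'=\xi-k$ then show that the solution exists for all $s$. Moreover $z\to\pm\infty$ as $s\to\pm\infty$.

Since $k$ decreases, (6) gives $g\le\gamma/(k-\alpha)$ wherever $k>\alpha$. As $s\to-\infty$ we therefore have $g\to0$ and

$$
Y=k+\alpha z-\xi-1-g\sim k.
$$

Hence the orbit tends to $Q^6$.

For $z\ge0$, (5) gives $g'\ge\gamma$. So $z'\to\infty$ and $Y'\to\xi$ as $s\to+\infty$. Hence $Y\to\infty$ and $Y/z\to0$, and the orbit tends to $Q^1$.

*Uniqueness.* The pair $(z,g)$ determines $(X,Y)$, and along any such orbit

$$
\frac{dg}{dz}=\alpha-k+\frac{k-\xi}{1+g}.
$$

For $z<0$ the right side is decreasing in $g>0$. For two such orbits, $|g_1-g_2|$ is therefore nonincreasing in $z<0$. It tends to $0$ as $z\to-\infty$, so it vanishes. ∎

Let $w(s)\in\mathbb R^3$ parametrize $W$, with $w(0)$ the point at which $W$ first reaches $X=X_0$.

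## 4. One revolution

We use the square

$$
B=\big\{z=L,\ \ |X-\beta L|\le\sqrt L,\ \ |Y-2\alpha L|\le\sqrt L\big\}
$$

as a section. On $B$ we have $u=-\alpha L+O(\sqrt L)$, so the flow crosses it transversally downward.

**Proposition 3.** *Consider a solution starting in $B$ at $s=0$. It next meets the plane $z=L$ at $s_4=O(\log L)$, and then again at $s_5=2\alpha L/\xi+O(\log L)$. Both crossings are transversal, and*

$$
\mathbf x(s_5)=LQ^4+O(\log L).
$$

*Hence $\Pi:\mathbf x(0)\mapsto\mathbf x(s_5)$ is a smooth map of $B$ into its interior.*

*Proof.* All estimates are uniform in the initial point. In each step, the bounds obtained also show that the solution continues to exist.

**Step 1: arrest.** Let $s_1$ be the first time at which either $u=-1/L$, or $X$ or $Y$ has moved by $\sqrt L$. Until then $z$ decreases, and

$$
X=\beta L+O(\sqrt L),\qquad Y=2\alpha L+O(\sqrt L),\qquad 0<-u=z-(1-\alpha)L+O(\sqrt L). \tag{7}
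$$

While $z\ge(1-\alpha/2)L$, we have $E\le\frac12$ and $E'=u\le-\alpha L/3$. Afterwards $E\le e^{-\alpha L}$ and $E'\le-1/L$. Since $E>0$, it follows that $s_1=O(1/L)$. As $X'=O(L)$, the variable $X$ moves by only $O(1)$.

Using $ds=|dz|/(a|u|)$, we also find

$$
\int_0^{s_1}k\,ds\le L\int_{-\infty}^L\xi e^{z-2L}\,dz=\xi Le^{-L},
$$

so $Y$ moves by $o(1)$. Therefore $u(s_1)=-1/L$, and

$$
\mathbf x(s_1)=LQ^5+O(\sqrt L). \tag{8}
$$

**Step 2: sticking.** By (8), the solution is in $V$ at $s_1$. While it stays in $V$ with $|u|\le1$, the variable $X$ decreases. So $Y,z=O(L)$ and

$$
z=X-Y-u\le(1-\lambda_-)\beta L+O(\sqrt L)\le(1-c)L,
$$

because $(1-\lambda_-)\beta<\beta-\alpha=1$. Both parts of Lemma 1 therefore apply. The solution stays in $V$, with $|u|\le1/L$, until it reaches $X=X_0$ at some time $s_2$. Moreover,

$$
c\log(X/X_0)\le s_2-s\le C\log(X/X_0)\qquad\text{on }[s_1,s_2]. \tag{9}
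$$

In particular, $s_2=O(\log L)$ and $s_2-s_1\to\infty$.

**Step 3: passage along $W$.** We claim that

$$
\mathbf x(s_2+\cdot)\to w\quad\text{uniformly on bounded intervals as }L\to\infty. \tag{10}
$$

By Lemma 1(i), the bound $|u|\le1/L$ persists after $s_2$ as long as $(X,Y)$ stays in any fixed bounded set. On such a set, (4) is an $O(1/L)$ perturbation of the reduced system.

Take any sequence $L\to\infty$ and any initial points in $B$. Pass to a subsequence along which $\mathbf x(s_2)$ converges. By continuous dependence, $\mathbf x(s_2+\cdot)$ converges to the reduced solution through the limit point, locally uniformly on the interval of existence of that solution. By Step 2, the limiting solution lies in $V$ for negative times and has $X=X_0$ at time $0$. By Lemma 2 it is $w$. This proves (10).

**Step 4: acceleration.** Put $\eta=\alpha/(4\beta)$. By Lemma 2 we can fix $\sigma\ge1$ so large that $w(\sigma)$ satisfies

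$$
z>1+\frac{2\xi}{\alpha\eta},\qquad X<\beta z,\qquad 0<Y<\eta X.
$$

By (10), our solution satisfies the same inequalities at $s_3=s_2+\sigma$, and it has $\rho>1$ on $[s_3-1,s_3]$. By (3), $u'\ge\rho$ whenever $u\le0$. Since $u(s_3-1)>-1$, this gives $u(s_3)>0$.

Put $P=X+E$. Consider the maximal interval starting at $s_3$ on which

$$
u>0,\qquad Y<\eta P,\qquad z<L.
$$

There $z$ increases, so $(e^sX')'=\beta e^sz'>0$. Thus $X'=\beta z-X$ stays positive. Since $E<\frac12$, we get $P<2\beta z$ and hence $Y<\alpha z/2$. It follows that

$$
\rho\ge\frac{\alpha z}2-\xi>0,\qquad P'\ge\frac{\alpha z}2\ge\eta P,\qquad(\eta P-Y)'\ge\frac{\eta\alpha z}2-\xi>0.
$$

The first and third inequalities show that neither $u>0$ nor $Y<\eta P$ can fail at the end of the interval. The second shows that $P$ grows exponentially. Since $1<P<2\beta z$ and $0<Y'<\xi$, we obtain

$$
s-s_3\le C(1+\log z),\qquad 0<Y\le C(1+\log z),\qquad z<X<\beta z. \tag{11}
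$$

Thus $z$ reaches $L$ at a time $s_4=O(\log L)$, with $u(s_4)>0$.

**Step 5: sliding.** Put $\tau=s-s_4$. Let $\tau_*$ be the first $\tau>0$ at which $z=L$ or $\tau=3\alpha L/\xi$. Up to this time we have $z\ge L$, so $X,Y>0$ and $k\le\xi e^{-L}$.

Since $z=L+\frac12\log 2E$, $E\le P$ and $P'\le\alpha z$, the running maximum $\bar E$ of $E$ satisfies

$$
\bar E\le CL\,(L+\log2\bar E).
$$

Hence $\bar E=O(L^2)$, which gives the first estimate below. The others follow by integrating the equations for $Y$, $X$ and $P$:

$$
z=L+O(\log L),\qquad Y=\xi\tau+O(\log L),\qquad X=(\beta-\theta e^{-\tau})L+O(\log L), \tag{12}
$$

$$
E=\tau\Big(\alpha L-\frac{\xi\tau}2\Big)+O(L\log L). \tag{13}
$$

Here $\theta=\beta-X(s_4)/L$ lies in $[0,\alpha]$ by (11).

For $\tau\le\alpha L/(2\xi)$, (12) gives $\rho>0$. So $u$ stays positive and $z$ increases there, and $\tau_*>\alpha L/(2\xi)$. Since $E>0$, (13) rules out $\tau_*=3\alpha L/\xi$. Thus $z=L$ and $E=\frac12$ at $\tau_*$, and (13) gives

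$$
\tau_*=\frac{2\alpha L}\xi+O(\log L).
$$

Put $s_5=s_4+\tau_*$. By (12), $\mathbf x(s_5)=LQ^4+O(\log L)$, which is an interior point of $B$. ∎

We record one more consequence of (13). For $\sqrt L\le\tau\le\tau_*-\sqrt L$ we have $E\ge cL^{3/2}$, while $a\le1$ on all of $[s_4,s_5]$. Therefore

$$
\int_{s_4}^{s_5}a\,ds=O(\sqrt L). \tag{14}
$$

## 5. The return map is a contraction

The reduced system has divergence $\alpha-k$, and the equation $Y'=\xi-k$ evaluates the integral of $k$:

$$
\int_0^{s_4}k\,ds=\xi s_4+Y(0)-Y(s_4)=2\alpha L+O(\sqrt L). \tag{15}
$$

We show that this contraction outweighs all the expansion along the orbit.

**Proposition 4.** *On $B$ we have $\|D\Pi\|\le e^{-mL+O(\sqrt L)}$, where $m=\min(2\alpha,1+\alpha)$.*

*Proof.* Use the coordinates $(X,Y,E)$, and note that $dz/dE=a$. The vector field and its Jacobian are

$$
F=(\beta z-X,\ \xi-k,\ u),\qquad J=\begin{pmatrix}-1&0&\beta a\\0&0&ka\\1&-1&-a\end{pmatrix}.
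$$

Let $\psi$ solve $\psi'=J\psi$, with $\psi(0)\ne0$ tangent to $B$. Since also $F'=JF$, the cross product $\omega=F\times\psi$ satisfies $\omega'=\big((\operatorname{tr}J)I-J^{T}\big)\omega$. Writing $\omega=(r,q,p)$, this reads

$$
r'=-ar-p,\qquad q'=-(1+a)q+p,\qquad p'=-p-a(\beta r+kq). \tag{16}
$$

On $B$ we have $F=(0,0,-\alpha L)+O(\sqrt L)$. So $|F\times v|=(1+o(1))\alpha L|v|$ for every $v$ tangent to $B$. Also, $D\Pi\,\psi(0)$ differs from $\psi(s_5)$ by a multiple of $F$, so $\omega(s_5)=F\times D\Pi\,\psi(0)$. It therefore suffices to prove

$$
|\omega(s_5)|\le e^{-mL+O(\sqrt L)}\,|\omega(0)|. \tag{17}
$$

**The interval $[s_4,s_5]$.** Here $k\le1$, so (16) is an $O(a)$ perturbation of the constant system

$$
r'=-p,\qquad q'=p-q,\qquad p'=-p.
$$

All solutions of this system are bounded in forward time. Variation of constants, Gronwall's inequality and (14) give

$$
|\omega(s_5)|\le e^{O(\sqrt L)}\,|\omega(s_4)|. \tag{18}
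$$

**The interval $[0,s_4]$.** Here $z\le L$, so $k\le\xi e^{-L}a$. The substitution $n=p-\beta r-kq$ cancels the term $a(\beta r+kq)$ in (16). Using $k'=-kz'$, we get

$$
n'=(\alpha-k)(n+\beta r+kq)+k(1+z')q. \tag{19}
$$

Define

$$
\kappa=1+L^2k,\qquad N=\max\big(|n|,\ \kappa|r|,\ \kappa|q|\big).
$$

Then $k/\kappa\le L^{-2}$ and $|p|\le(2+\beta)N$. The function $N$ is positive and Lipschitz. Almost everywhere, its derivative equals that of an entry attaining the maximum. There are two cases.

*If $N=|n|$*, then (19) gives

$$
\frac{N'}N\le\alpha-k+\frac{(\alpha+k)(\beta+k)+k(1+|z'|)}\kappa\le C-k+\frac{k+|z'|}{L^2}.
$$

*If $N=\kappa|r|$ or $N=\kappa|q|$*, then (16) and $L^2k=o(a)$ give

$$
\frac{N'}N\le\frac{\kappa'}\kappa-a+(2+\beta)\kappa\le C-k+\Big(\frac{\kappa'}\kappa-\frac a2\Big).
$$

Now $\kappa'=-L^2kau$. On $[0,s_1]$ this is positive. On $[s_1,s_4]$ we have $u\ge-1/L$, so $\kappa'/\kappa\le a/L\le a/2$. In both cases, therefore,

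$$
\frac{N'}N\le C-k+\frac{k+|z'|}{L^2}+\mathbf 1_{[0,s_1]}\,\frac{\kappa'}\kappa. \tag{20}
$$

We integrate (20) over $[0,s_4]$. We know that $s_4=O(\log L)$, and (15) gives the integral of $k$. By (3), $|u|'\le|\rho|-a|u|$ almost everywhere. Since $|\rho|\le k+O(L)$, this yields

$$
\int_0^{s_4}|z'|\,ds=\int_0^{s_4}a|u|\,ds\le|u(0)|+\int_0^{s_4}|\rho|\,ds=O(L\log L).
$$

By (8), the last term of (20) contributes at most

$$
\log\kappa(s_1)\le\max(\alpha-1,0)\,L+O(\sqrt L).
$$

Altogether,

$$
\log\frac{N(s_4)}{N(0)}\le-2\alpha L+\max(\alpha-1,0)\,L+O(\sqrt L)=-mL+O(\sqrt L).
$$

At $s=0$ and $s=s_4$ we have $k=\xi e^{-L}$, so $c|\omega|\le N\le C|\omega|$ at both times. Together with (18), this proves (17). ∎

## 6. Proof of the Theorem

**(a) and (c).** By Propositions 3 and 4, $\Pi$ is a contraction of the closed convex set $B$ into its interior. Let $\Gamma_\epsilon$ be the orbit of its fixed point. This orbit is periodic, and it attracts every orbit that meets $B$.

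Its nontrivial multipliers are the eigenvalues of $D\Pi$. Their moduli are at most $e^{-mL+O(\sqrt L)}=\epsilon^{m/2-o(1)}$. The orbit contains a point with $z=L$, so it is not contained in $K$ for small $\epsilon$.

Integrating $\dot y=e^z-1$ over one period shows that the period equals the total slip $s_5=2\alpha L/\xi+O(\log L)$.

**(b).** Cut $\Gamma_\epsilon$ into three connected pieces, and assign to each a simple arc of $\Gamma_0$:

| Piece | Arc | Ends of the arc |
|---|---|---|
| $0\le s\le s_1$ | $[Q^4,Q^5]$ | $Q^4$, $Q^5$ |
| $s_1\le s\le s_2$ | $[Q^5,Q^6]\cup w((-\infty,0])$ | $Q^5$, $w(0)$ |
| $s_2\le s\le s_5$ | $w([0,\infty))\cup[Q^1,Q^2]\cup[Q^2,Q^4]$ | $w(0)$, $Q^4$ |

By the definition of $B$, (8) and (10), the ends of each piece converge to the ends of its arc. We check that every limit point of a piece, as $\epsilon\to0$, lies on its arc.

- *First piece.* This follows from (7) and $z\le L$.

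- *Second piece.* Along a sequence of points with $X$ bounded, $s_2-s$ is bounded by (9). The limit then lies in $w((-\infty,0])$ by (10). Suppose instead that $X\to\infty$. Step 2 applies to every admissible choice of $\lambda_\pm$, and $X$ is decreasing on this piece, so the points eventually lie in every admissible wedge. Hence every limit $\lambda$ of $Y/X$ belongs to $\Lambda$. Since $u\to0$, the limit point is the ray through $(1,\lambda,1-\lambda)$, which lies on $[Q^5,Q^6]$.

- *Third piece, $s\le s_4$.* If $z$ stays bounded, then so does $s-s_2$, by (11). The limit then lies in $w([0,\infty))$ by (10). If $z\to\infty$, then (11) gives $Y/z\to0$ and $1\le X/z\le\beta$, so the limit lies on $[Q^1,Q^2]$.

- *Third piece, $s\ge s_4$.* By (12), $\mathbf x/L$ is within $o(1)$ of the segment from $Q^1$ to $Q^2$ when $\tau\le\sqrt L$. It is within $o(1)$ of the segment from $Q^2$ to $Q^4$ when $\tau\ge\sqrt L$.

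Every subsequential Hausdorff limit of a piece is thus a connected subset of a simple arc that contains both ends. It must be the whole arc. The space of nonempty compact subsets of $S^3$ is compact, so each piece converges to its arc. Hence $\Gamma_\epsilon\to\Gamma_0$.

**(d).** Fix a point $w(\sigma_0)$, and take $\sigma\ge\sigma_0+1$ in Step 4. Let $\delta>0$ be small and fixed, and let $L$ be large. A solution starting within $\delta$ of $w(\sigma_0)$ has $|u|\le2\delta$. By Lemma 1(i), it keeps this bound while it stays in a fixed bounded set. By continuous dependence in (4), it follows $w$ to within $O(\delta)$ as far as $w(\sigma)$.

Steps 4 and 5 use nothing else about the earlier part of the orbit. So the solution reaches $B$ and is attracted to $\Gamma_\epsilon$. Periodic orbits converging to $\Gamma_0$ must meet this neighbourhood for small $\epsilon$, and therefore equal $\Gamma_\epsilon$. ∎
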